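# When Lawvere meets Glivenko: an equational presentation of all boolean hyperdoctrines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fo-bicategories are known to present the boolean hyperdoctrines that have unique choice and extensional equality. We remove both hypotheses. Every boolean hyperdoctrine, terms included, is the double-negation part of a cartesian bicategory whose negation obeys three equations. The construction is fully faithful and we characterise its image. We also prove that no presentation of this kind can have an equational, or even a first-order, image. The method extends to intuitionistic hyperdoctrines and, with one more axiom, to triposes.

## 1 Introduction

Predicate logic has been turned into algebra in two ways. Peirce's calculus of relations discards variables and reasons with equations between composites of relations. Lawvere's hyperdoctrines [14] keep a category of terms, index formulas over it, and obtain the quantifiers as adjoints. The fo-bicategories of [2] give the first approach the full strength of first-order logic.

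Bonchi, Di Giorgio and Trotta [3] connect the two by an adjunction between boolean hyperdoctrines and fo-bicategories. Its left adjoint loses the terms: it identifies those that are provably equal and adds one for each definable function. It is therefore an equivalence only on hyperdoctrines with extensional equality and unique choice. Double categories [17] and relational doctrines [7] avoid the loss by keeping terms as a second sort of arrows. This leaves the question of whether a single sort of arrows, governed by equations, can present every boolean hyperdoctrine.

In this paper we show that it can. Since Glivenko [10], classical logic has been found inside weaker logics by double negation. A weaker logic separates $\exists$ from $\neg\neg\exists$, and an equation from its double negation. These two distinctions are enough to remember the terms.

We introduce *quasi-peircean bicategories*: cartesian bicategories with an operation $\neg$ satisfying three equations, which describe the negation of minimal logic [12]. Each of them determines a boolean hyperdoctrine, whose terms are its maps and whose predicates are those fixed by $\neg\neg$.

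Our main result (Theorem 19) is that this functor has a **fully faithful** left adjoint. The category of *all* boolean hyperdoctrines is thus equivalent to a coreflective subcategory of an equational class, consisting of what we call *Herbrand* bicategories. Adding the equation $\neg\neg c=c$ gives fo-bicategories, and gives back the adjunction of [3].

One would like an equivalence with a whole equational class. We prove that none exists, whatever operations on arrows are added (Theorem 21). If terms are to be the maps, even first-order axioms do not suffice (Theorem 22).

Finally, we treat intuitionistic hyperdoctrines (Theorem 24) and triposes (Theorem 25). An equational account of triposes was proposed as future work in [3, §9].

*Synopsis:* §2 collects the background and §3 discusses closure operators. §4 proves the general theorem, for elementary and existential doctrines. Quasi-peircean bicategories appear in §5 and the main result in §6. §7 contains the impossibility results and §8 the extensions. The longer proofs are in the appendices.

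*Terminology and Notation:* Categories are small, composition is written $c;d$ in diagrammatic order, and coherence isomorphisms are omitted. As in [3], morphisms preserve products and tensors up to isomorphism. Our positive results also hold for the strict morphisms of [4]. The one-element boolean algebra is allowed. An inequality $c\le d$ counts as the equation $c\wedge d=c$.

## 2 From Cartesian Bicategories to Boolean Hyperdoctrines

### 2.1 Bicategories

**Definition 1** ([5, 3]). A *cartesian bicategory* is a poset-enriched symmetric monoidal category $(\mathbf B,\otimes,I)$ with a commutative comonoid $(\Delta_X,!_X)$ on each object, coherent with $\otimes$. The comonoids have right adjoints $(\nabla_X,!_X^\dagger)$, with which they satisfy the special Frobenius laws. Every arrow satisfies $c;\Delta\le\Delta;(c\otimes c)$ and $c;{!}\le{!}$. It is a *map* if both are equalities.

$\mathbf B$ is *peircean* if its homsets are boolean algebras and $u;\neg c=\neg(u;c)$ for all maps $u$.

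Homsets have meets $c\wedge d=\Delta;(c\otimes d);\nabla$ and top elements $!;!^\dagger$. Each arrow has a converse $c^\dagger$, and a map $u$ is left adjoint to $u^\dagger$. Maps form a category $\mathsf{Map}(\mathbf B)$ with finite products.

We write $\mathbb{CB}$ for the category of cartesian bicategories and monotone strong symmetric monoidal functors preserving the (co)monoids. We write $\mathbb{PB}$ for that of peircean bicategories and morphisms that also preserve $\neg$.

### 2.2 Doctrines

**Definition 2** ([15]). An *elementary and existential doctrine* is a functor $P\colon\mathbf C^{op}\to\mathsf{InfSl}$, where $\mathbf C$ has finite products, with the following structure. We write $u^*$ for $P(u)$.

- Each $Y$ has a predicate $\delta_Y\in P(Y\times Y)$ such that $\alpha\mapsto\langle\pi_1,\pi_2\rangle^*\alpha\wedge\langle\pi_2,\pi_3\rangle^*\delta_Y$ is left adjoint to $(\mathrm{id}_X\times\Delta_Y)^*$ for all $X$.
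- For each projection $\pi$, the map $\pi^*$ has a left adjoint $\exists_\pi$ satisfying Beck-Chevalley and Frobenius reciprocity.

$P$ is a *boolean hyperdoctrine* if it takes values in boolean algebras and their homomorphisms.

A morphism consists of a finite-product-preserving functor between the bases and a natural family of maps between the fibres preserving $\top,\wedge,\delta,\exists_\pi$. This gives a category $\mathbb{EED}$. In $\mathbb{BHD}$, the category of boolean hyperdoctrines, morphisms also preserve complements.

Regular logic is sound in these doctrines, and we use it freely. We put $[g=h]=\langle g,h\rangle^*\delta$. Every $u^*$ has a left adjoint $\exists_u\alpha=\exists y.\,(u(y)=x\wedge\alpha(y))$, which satisfies Frobenius reciprocity.

A doctrine has *comprehensive diagonals* if $[g=h]=\top$ implies $g=h$. It has *unique choice* if every functional and entire $\varphi\in P(X\times Y)$ satisfies $\langle\mathrm{id},k\rangle^*\varphi=\top$ for some $k\colon X\to Y$. Doctrines with both properties form full subcategories $\overline{\mathbb{EED}}$ and $\overline{\mathbb{BHD}}$.

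### 2.3 The Known Adjunctions

A cartesian bicategory gives a doctrine $\mathsf{HM}(\mathbf B)=\mathbf B[-,I]$ on $\mathsf{Map}(\mathbf B)$. In it, $\exists_u\varphi=u^\dagger;\varphi$ and $[g=h]=(g\wedge h);!$.

A doctrine gives a cartesian bicategory $\mathsf{Rel}(P)$ with homsets $P(X\times Y)$. Composition is $\exists y.\,\varphi(x,y)\wedge\psi(y,z)$ and tensor is $\varphi(x,y)\wedge\psi(x',y')$.

**Theorem 3** ([4], in the form stated in [3, §4]). *There is an adjunction $\mathsf{Rel}\dashv\mathsf{HM}$ between $\mathbb{EED}$ and $\mathbb{CB}$. Its counit is invertible, and its unit is bijective on objects and on fibres. It restricts to an equivalence $\mathbb{CB}\equiv\overline{\mathbb{EED}}$.*

The isomorphism $\mathbf B\cong\mathsf{Rel}(\mathsf{HM}(\mathbf B))$ is given by *bending*:
$$c\in\mathbf B[X,Y]\quad\longmapsto\quad(c\otimes\mathrm{id}_Y);\nabla_Y;!_Y\in\mathbf B[X\otimes Y,I].$$
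We write $c(x,y)$ for the bent arrow.

**Theorem 4** ([3, §§5–7]). *The category $\mathbb{FOB}$ of fo-bicategories is isomorphic to $\mathbb{PB}$. A cartesian bicategory $\mathbf B$ is peircean iff $\mathsf{HM}(\mathbf B)$ is a boolean hyperdoctrine. The adjunction above restricts to $\mathbb{BHD}$ and $\mathbb{PB}$, and gives $\mathbb{PB}\equiv\overline{\mathbb{BHD}}$.*

**Example 5.** Take finite pointed sets as objects and arbitrary subsets as predicates. With all functions as arrows we obtain a boolean hyperdoctrine $P_{\rm all}$. With only the functions that preserve base points we obtain another, $P_{\rm pt}$. They are not isomorphic, yet $\mathsf{Rel}(P_{\rm all})=\mathsf{Rel}(P_{\rm pt})$.

## 3 Nuclei on Bicategories and on Doctrines

The relevant properties of double negation are those of a closure operator. The following notions are standard for quantaloids [19] and for triposes [11].

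**Definition 6.** A *nucleus on a cartesian bicategory* is an operation $j$ on each homset such that
$$c\le jc,\qquad j(c\wedge d)\le jc,\qquad jjc\le jc,\qquad jc;jd\le j(c;d),\qquad jc\otimes jd\le j(c\otimes d).$$
A *nucleus on an elementary and existential doctrine* $Q$ is a natural family of maps $j\colon Q(X)\to Q(X)$ that are inflationary, idempotent and preserve finite meets.

In both cases, the elements fixed by $j$ are called *closed*. With the morphisms that commute with $j$, we obtain categories $\mathbb{NCB}$ and $\mathbb{ND}$.

**Proposition 7.** *Restriction is a bijection between nuclei on $\mathbf B$ and nuclei on $\mathsf{HM}(\mathbf B)$, and nuclei commute with bending. The functor $\mathsf{HM}$ is an equivalence between $\mathbb{NCB}$ and the full subcategory of $\mathbb{ND}$ of doctrines with unique choice and comprehensive diagonals.*

**Lemma 8.** *For $Q$ in $\mathbb{ND}$, the closed predicates form an elementary and existential doctrine $\mathsf{Cl}(Q)$ on the same base. It has the same meets and reindexing, equality $j\delta$, and quantifiers $j\exists_\pi$. Moreover $j\colon Q\to\mathsf{Cl}(Q)$ is a morphism in $\mathbb{EED}$.*

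We obtain functors
$$\mathsf{Cl}\colon\mathbb{ND}\to\mathbb{EED},\qquad \mathsf U=\mathsf{Cl}\circ\mathsf{HM}\colon\mathbb{NCB}\to\mathbb{EED}.$$
The doctrine $\mathsf U(\mathbf B)$ takes its terms from $\mathbf B$ and its logic from the closed arrows. It need not have unique choice or comprehensive diagonals.

## 4 An Adjunction and an Equivalence

Fix $P\colon\mathbf C^{op}\to\mathsf{InfSl}$ in $\mathbb{EED}$. The doctrines with a nucleus on $\mathbf C$ form a many-sorted variety. The sorts are the objects of $\mathbf C$ and the operations are $\top,\wedge,u^*,\delta,\exists_\pi,j$. Adjointness is expressed by monotonicity and the unit and counit inequalities.

Let $\mathsf L(P)$ be the algebra of this variety with a generator $\bar\alpha$ for each $\alpha\in P(X)$, subject to
$$j\bar\alpha=\bar\alpha,\quad \overline{\top}=\top,\quad \overline{\alpha\wedge\beta}=\bar\alpha\wedge\bar\beta,\quad \overline{u^*\alpha}=u^*\bar\alpha,\quad \bar\delta=j\delta,\quad \overline{\exists_\pi\alpha}=j\exists_\pi\bar\alpha .$$
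These relations say that $\eta\colon\alpha\mapsto\bar\alpha$ is a morphism $P\to\mathsf{Cl}(\mathsf L(P))$. Note that $\mathsf L(P)$ has a new equality and new quantifiers, whose closures are the old ones.

**Proposition 9.** *$\mathsf L$ is left adjoint to $\mathsf{Cl}$, and the unit $\eta$ is invertible.*

*Proof.* For morphisms whose base functor is the identity, the universal property holds by construction. Now let $R$ be a doctrine with a nucleus on $\mathbf D$, and let $H\colon\mathbf C\to\mathbf D$ preserve finite products. Then $R\circ H^{op}$ is a doctrine with a nucleus on $\mathbf C$. Morphisms into $R$ over $H$ are the same as morphisms into $R\circ H^{op}$ over the identity, and likewise for $\mathsf{Cl}(R)$. This gives the adjunction.

Equip $P$ and $\mathsf{Cl}(\mathsf L(P))$ with the identity nucleus. The universal property gives $r\colon\mathsf L(P)\to P$ with $r(\bar\alpha)=\alpha$, so $\eta$ is injective. The morphisms $j$ and $r;\eta$ from $\mathsf L(P)$ to $\mathsf{Cl}(\mathsf L(P))$ agree on generators, and so are equal. Hence $\eta$ is surjective. ∎

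It remains to see that $\mathsf L(P)$ comes from a bicategory. We prove more, by characterising the doctrines of this form.

For $g,h\colon Y\to Z$ in $\mathbf C$, let $\equiv_{g,h}$ be the least family of equivalence relations on the sets $\mathbf C[Y,W]$ that relates $g$ to $h$ and is closed under postcomposition and pairing. It is equational deduction from $g=h$, with the variables of $Y$ held constant. In every elementary and existential doctrine on $\mathbf C$,
$$s\equiv_{g,h}t\quad\text{implies}\quad[g=h]\le[s=t],\tag{1}$$
because the relation on the right is such a family.

**Definition 10.** Let $Q$ be in $\mathbb{ND}$. A *condition* on $Y$ is a predicate $[g=h]\wedge\alpha\in Q(Y)$ with $\alpha$ closed. We call $Q$ *Herbrand* if the following hold.

- **(H1)** Every predicate is $\exists_u\kappa$ for some arrow $u$ and some condition $\kappa$.
- **(H2)** If $\kappa$ is a condition on $Y$, $\psi\in Q(Y\times W)$ and $\kappa\le\exists_{\pi_Y}\psi$, then $\kappa\le\langle\mathrm{id},k\rangle^*\psi$ for some $k\colon Y\to W$.
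- **(H3)** If $\alpha$ is closed and $[g=h]\wedge\alpha\le[s=t]$, then $s\equiv_{g,h}t$.

A bicategory $\mathbf B$ with a nucleus is *Herbrand* if $\mathsf{HM}(\mathbf B)$ is.

In a bicategory, (H1) says that every arrow into $I$ is of the form $u^\dagger;\kappa$. Condition (H2) says that if $\kappa\le c;!$, then $\kappa\le(c\wedge k);!$ for some map $k$.

Taking $g=h=\mathrm{id}$ and $\alpha=\top$ shows that Herbrand doctrines have unique choice and comprehensive diagonals.

**Proposition 11.** *$\mathsf L(P)$ is Herbrand for every $P$ in $\mathbb{EED}$.*

The proof is a gluing argument in the style of Freyd (see [13]), carried out relative to a condition.

**Proposition 12.** *The counit $\mathsf L(\mathsf{Cl}(Q))\to Q$ is invertible iff $Q$ is Herbrand.*

**Theorem 13.** *The functor $\mathsf U\colon\mathbb{NCB}\to\mathbb{EED}$ has the left adjoint $\mathsf F=\mathsf{Rel}\circ\mathsf L$. The unit is invertible. The counit is invertible exactly at the Herbrand bicategories.*

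*Proof.* By Proposition 11, $\mathsf L$ lands in the full subcategory of $\mathbb{ND}$ that Proposition 7 identifies with $\mathbb{NCB}$. Restrict the adjunction of Proposition 9 to it, and apply Proposition 12. ∎

**Remark 14.** The proof of Proposition 12 makes $\mathsf F(P)$ explicit. An arrow $X\to X'$ is represented by $u\colon Y\to X\times X'$, a pair $g,h\colon Y\to Z$, and $\alpha\in P(Y)$. We have $(u,g,h,\alpha)\le(u',g',h',\alpha')$ iff some $k\colon Y\to Y'$ satisfies
$$k;u'\equiv_{g,h}u,\qquad k;g'\equiv_{g,h}k;h',\qquad [g=h]\wedge\alpha\le k^*\alpha'\ \text{ in }P.$$
This is a homomorphism criterion like that of Chandra and Merlin [6].

Call a subcategory $\mathbb K$ of $\mathbb{EED}$ *replete* if it contains every isomorphism that starts or ends at one of its objects. Let $\mathsf U^{-1}\mathbb K$ consist of the objects and morphisms that $\mathsf U$ sends into $\mathbb K$.

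**Corollary 15.** *For replete $\mathbb K$, Theorem 13 also holds for $\mathsf U\colon\mathsf U^{-1}\mathbb K\to\mathbb K$.*

*Proof.* Since $\mathsf{UF}\cong\mathrm{Id}$, the functor $\mathsf F$ sends $\mathbb K$ into $\mathsf U^{-1}\mathbb K$ and the units lie in $\mathbb K$. By a triangle identity, $\mathsf U$ sends counits to isomorphisms. So the counits lie in $\mathsf U^{-1}\mathbb K$, as do their inverses when they exist. ∎

## 5 Quasi-Peircean Bicategories

The subcategory $\mathbb{BHD}$ is replete. We now axiomatise $\mathsf U^{-1}\mathbb{BHD}$.

**Definition 16.** A *quasi-peircean bicategory* is a cartesian bicategory with an operation $\neg$ on each homset such that
$$c\wedge\neg(c\wedge d)=c\wedge\neg d,\tag{¬1}$$
$$\neg(c\wedge\neg c)=\top,\tag{¬2}$$
$$\neg\top_{X,Y}={!_X}\,;\neg\mathrm{id}_I\,;\,!_Y^\dagger.\tag{¬3}$$
With the morphisms that preserve $\neg$, these form a category $\mathbb{QPB}$.

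Equation (¬1) is Peirce's rule of iteration and deiteration, and (¬2) is non-contradiction. Equation (¬3) says that falsity does not depend on the type. We do not require $\neg\top$ to be the least arrow.

**Proposition 17.** *Setting $j=\neg\neg$ gives an isomorphism $\mathbb{QPB}\cong\mathsf U^{-1}\mathbb{BHD}$. Under it, $\neg c$ is the complement of $jc$ among the closed arrows.*

**Corollary 18.** *$\mathbb{PB}$ is the full subcategory of $\mathbb{QPB}$ defined by $\neg\neg c=c$.*

*Proof.* The equation says that $j$ is the identity, that is, $\mathsf U(\mathbf B)=\mathsf{HM}(\mathbf B)$. By Proposition 17, it defines the cartesian bicategories for which $\mathsf{HM}(\mathbf B)$ is a boolean hyperdoctrine, with $\neg$ the complement. By Theorem 4 these are the peircean ones. ∎

In particular, four equations axiomatise peircean bicategories, without the side condition on maps in Definition 1.

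## 6 An Equational Presentation of All Boolean Hyperdoctrines

For quasi-peircean $\mathbf B$, the hyperdoctrine $\mathsf U(\mathbf B)$ has base $\mathsf{Map}(\mathbf B)$ and fibres
$$\mathsf U(\mathbf B)(X)=\{c\colon X\to I\mid\neg\neg c=c\}.$$
Let $\mathbb{QPB}_H$ be the full subcategory of Herbrand quasi-peircean bicategories.

**Theorem 19.**

1. *The functor $\mathsf U\colon\mathbb{QPB}\to\mathbb{BHD}$ has a fully faithful left adjoint $\mathsf F$. In particular, $P\cong\mathsf U(\mathsf F(P))$ naturally, for every boolean hyperdoctrine $P$.*
2. *This adjunction restricts to an equivalence $\mathbb{BHD}\equiv\mathbb{QPB}_H$.*
3. *The subcategory $\mathbb{FOB}\cong\mathbb{PB}$ of $\mathbb{QPB}$ is reflective. Composing $\mathsf F\dashv\mathsf U$ with the reflection gives the adjunction of Theorem 4.*

*Proof.* Items 1 and 2 follow from Corollary 15 and Proposition 17.

For item 3, let $\mathbf B$ be quasi-peircean and $\mathbf B'$ peircean. The nucleus of $\mathbf B'$ is the identity. Hence the morphisms $\mathsf{HM}(\mathbf B)\to\mathsf{HM}(\mathbf B')$ that commute with the nuclei are exactly those that factor through the surjection $j\colon\mathsf{HM}(\mathbf B)\to\mathsf U(\mathbf B)$. By Propositions 7 and 17 and Theorem 4,
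$$\mathbb{QPB}[\mathbf B,\mathbf B']\cong\mathbb{BHD}[\mathsf U(\mathbf B),\mathsf{HM}(\mathbf B')]\cong\mathbb{PB}[\mathsf{Rel}(\mathsf U(\mathbf B)),\mathbf B'].$$
So the reflection is $\mathsf{Rel}\circ\mathsf U$, and it sends $\mathsf F(P)$ to $\mathsf{Rel}(P)$. Finally, $\mathsf U$ restricts to $\mathsf{HM}$ on $\mathbb{PB}$. ∎

**Example 20.** Consider $P_{\rm pt}$ from Example 5, and a function that does not preserve the base point. Its graph is a closed arrow $c$ of $\mathsf F(P_{\rm pt})$ with $\neg\neg(c;!)={!}$. By (H2), however, $c;{!}\neq{!}$, so $c$ is not a map.

Similarly, two distinct but provably equal terms of any $P$ become distinct maps of $\mathsf F(P)$ with the same double negation.

## 7 Comparing Boolean Hyperdoctrines with Axiomatic Classes

The class $\mathbb{QPB}$ is equational, but its subcategory $\mathbb{QPB}_H$ is not defined by equations. We show that this cannot be avoided.

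By an *equational class* we mean the category of cartesian bicategories equipped with a set of further operations on arrows, subject to a set of equations or implications between equations. The types of the operations are tensors of object variables. The morphisms are all the morphisms of cartesian bicategories that preserve the operations. Examples are $\mathbb{NCB}$, $\mathbb{QPB}$ and $\mathbb{FOB}$.

**Theorem 21.** *$\mathbb{BHD}$ is not equivalent to any equational class.*

Here the equivalence is arbitrary: it is not assumed to respect objects, terms or predicates.

Next, view a cartesian bicategory as a first-order structure with a sort of objects and a sort of arrows. Conditions (H1) and (H2) are first-order. Condition (H3) refers to deductions of unbounded length, and some such condition is necessary.

**Theorem 22.** *Let $\mathsf R\colon\mathbb{BHD}\to\mathbb{CB}$ be a functor such that $\mathsf{Map}(\mathsf R(P))$ is isomorphic to the base of $P$, naturally in $P$. Then the essential image of $\mathsf R$ is not closed under ultrapowers.*

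*Hence $\mathbb{BHD}$ is not equivalent to any first-order axiomatisable class of cartesian bicategories with extra structure in such a way that terms correspond to maps.*

## 8 From Intuitionistic Hyperdoctrines to Triposes

A *first-order hyperdoctrine* [18] is an elementary and existential doctrine valued in Heyting algebras, in which each $\pi^*$ also has a right adjoint $\forall_\pi$ satisfying Beck-Chevalley. With the morphisms that preserve all this structure, these form a replete subcategory $\mathbb{FOH}$ of $\mathbb{EED}$.

**Definition 23.** A cartesian bicategory with a nucleus is *$j$-residuated* if it has operations $0$, $\sqcup$ and $/$ as follows.

- In each homset, $0$ is the least closed arrow, and $c\sqcup d$ is the least closed arrow above $c$ and $d$.
- For $c\colon X\to Z$, $d\colon Y\to Z$ and $e\colon X\to Y$, we have $e\le c/d$ iff $e;d\le jc$.

These requirements amount to finitely many inequalities, listed in Appendix E. Quasi-peircean bicategories are $j$-residuated, with $c/d=\neg(\neg c;d^\dagger)$.

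**Theorem 24.** *The functor $\mathsf U$ from $j$-residuated bicategories to $\mathbb{FOH}$ has a fully faithful left adjoint. Its essential image consists of the Herbrand $j$-residuated bicategories.*

A *tripos* [11, 18] is a first-order hyperdoctrine $P$ with *weak power objects*. This means that each $X$ has an object $\mathcal PX$ and a predicate ${\ni_X}\in P(\mathcal PX\times X)$ such that every $\varphi\in P(Y\times X)$ equals $(k\times\mathrm{id})^*{\ni_X}$ for some term $k\colon Y\to\mathcal PX$.

This property is invisible to fo-bicategories. In Example 5, $P_{\rm all}$ is a tripos. But $P_{\rm pt}$ is not, since it has only one arrow from the terminal object to any object.

Suppose that a $j$-residuated bicategory is given, for each $X$, an object $\mathcal PX$ and a closed arrow ${\ni_X}\colon\mathcal PX\to X$. For $c\colon Y\to X$, put $\{c\}=(c/{\ni_X})\wedge({\ni_X}/c)^\dagger$. Consider the axiom
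$$!_Y\le\{c\}\,;\,!_{\mathcal PX}.\tag{Λ}$$
For $j=\mathrm{id}$, this is the thickness condition of Freyd and Scedrov [8].

**Theorem 25.** *Let $P$ be a first-order hyperdoctrine with chosen pairs $(\mathcal PX,\ni_X)$. These are weak power objects iff $\mathsf F(P)$ satisfies (Λ).*

*Consequently, triposes are equivalent to Herbrand $j$-residuated bicategories satisfying (Λ). Boolean triposes are equivalent to Herbrand quasi-peircean bicategories satisfying (Λ). On both sides, morphisms preserve the chosen pairs.*

*Proof.* Identify $P$ with $\mathsf U(\mathsf F(P))$. By Appendix E, $\{c\}$ is the predicate $\forall x.\,(jc(y,x)\leftrightarrow p\ni_X x)$ of $P$.

Axiom (Λ) says that $\top\le\exists p.\,\{c\}(y,p)$ in $\mathsf{HM}(\mathsf F(P))$. By (H2), this holds iff $\top\le\{c\}(y,k(y))$ for some term $k$, that is, iff $jc=(k\times\mathrm{id})^*{\ni_X}$. As $c$ varies, $jc$ ranges over $P(Y\times X)$.

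The equivalences are now obtained from Theorems 24 and 19. ∎

**Remark 26.** The weaker axiom $!_Y\le j(\{c\};!)$ uses the existential quantifier of $\mathsf U(\mathbf B)$. It says that $\mathsf U(\mathbf B)$ satisfies the comprehension axiom of Pitts [18], namely $\forall y\,\exists p\,\forall x.\,(\varphi(y,x)\leftrightarrow p\ni_X x)$. Thus triposes and Pitts's generalised triposes differ by one occurrence of $j$. In a fo-bicategory the two axioms coincide.

## 9 Conclusions, Related and Future Work

Theorems 19, 24 and 25 present boolean hyperdoctrines, intuitionistic hyperdoctrines and triposes with one sort of arrows and with no hypothesis on choice or equality. Theorems 21 and 22 show that, in the boolean case, the passage to a subcategory is necessary. The price is that negation becomes a primitive operation, as in peircean bicategories, and is no longer involutive.

The closest equivalences covering all doctrines use two sorts of arrows. Nasu [17] proves that elementary existential fibrations are 2-equivalent to cartesian equipments satisfying the Frobenius axiom. Dagnino and Pasquali [7] compare elementary and existential doctrines with cartesian relational doctrines. In both, terms are primitive data, whereas here they are recovered as the maps.

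The functor $\mathsf L$ is related to the existential completion of Trotta [20]. Conditions (H1) and (H2) are modelled on the characterisation of that completion by Maietti and Trotta [16]. The link between such completions and Herbrand's theorem is developed in [1, 21]. The existential completion keeps the equality of the given doctrine, so in general it lacks comprehensive diagonals and does not come from a bicategory. Our construction also frees the equality, which accounts for (H3), and records the original logic in the nucleus.

We have not treated hyperdoctrines without equality. Also, the proofs in §7 use inconsistent theories as test objects. We leave open which proper subcategories of $\mathbb{BHD}$, larger than $\overline{\mathbb{BHD}}$, are equivalent to equational classes.

## A Appendix to Section 3

For a nucleus on a doctrine, applying $j$ to $\theta\le\pi^*\exists_\pi\theta$ gives
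$$\exists_\pi j\theta\le j\exists_\pi\theta,\qquad\text{and hence}\qquad j\exists_\pi j\theta=j\exists_\pi\theta.\tag{2}$$

*Proof of Proposition 7.* Let $j$ be a nucleus on $\mathbf B$. It is monotone by its second axiom. If $T$ is an operation that composes and tensors its argument with fixed arrows, the axioms give $T(jc)\le jT(c)$. Bending is such an operation, and so is its inverse $\varphi\mapsto(\mathrm{id}\otimes(!^\dagger;\Delta));(\varphi\otimes\mathrm{id})$. Therefore $j$ commutes with bending.

For a map $u$, we have $u;jc\le j(u;c)$ and
$$u^\dagger;j(u;c)\le j(u^\dagger;u;c)\le jc.$$
By adjointness, $j(u;c)=u;jc$. Also $jc\wedge jd=\Delta;(jc\otimes jd);\nabla\le j(c\wedge d)$. So $j$ restricts to a nucleus on $\mathsf{HM}(\mathbf B)$, and this restriction determines $j$.

Conversely, extend a nucleus on $\mathsf{HM}(\mathbf B)$ to all homsets by bending. By naturality this does not change it on $\mathbf B[X,I]$. The first three axioms are immediate. By (2),
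$$(jc;jd)(x,z)=\exists y.\,j\big(c(x,y)\wedge d(y,z)\big)\le j(c;d)(x,z).$$
The axiom for $\otimes$ holds because $j$ preserves meets and reindexing.

Morphisms commute with bending, up to coherence isomorphisms, which are maps. So a morphism commutes with $j$ iff its image under $\mathsf{HM}$ does. The equivalence now follows from Theorem 3. ∎

*Proof of Lemma 8.* Closed predicates are stable under finite meets and reindexing. For closed $\gamma$, we have $j\varphi\le\gamma$ iff $\varphi\le\gamma$. So the required left adjoints are obtained by applying $j$ to those of $Q$.

Applying $j$ to the formula in Definition 2 gives the same formula with $j\delta$ in place of $\delta$. Applying $j$ to the Beck-Chevalley and Frobenius equations of $Q$ gives those of $\mathsf{Cl}(Q)$. The last claim follows from (2). ∎

## B Appendix to Section 4

*Proof of Proposition 11.* Put $Q=\mathsf L(P)$.

**(H1).** Conditions are stable under reindexing. They are stable under meets, since $[g=h]\wedge[g'=h']=[\langle g,g'\rangle=\langle h,h'\rangle]$.

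The predicates of the form $\exists_u\kappa$ include $\delta=[\pi_1=\pi_2]$ and all closed predicates. In particular, they include the generators, $\top$, and every value of $j$. They are stable under $\exists_\pi$. They are stable under reindexing and meets because
$$v^*\exists_u\kappa=\exists_{\pi_1}\big([\pi_1;v=\pi_2;u]\wedge\pi_2^*\kappa\big),\tag{3}$$
$$\exists_u\kappa\wedge\exists_{u'}\kappa'=\exists_{\pi_1;u}\big([\pi_1;u=\pi_2;u']\wedge\pi_1^*\kappa\wedge\pi_2^*\kappa'\big).$$
They therefore exhaust $Q$.

**The glued doctrine.** Fix a condition $\kappa=[g=h]\wedge\alpha$ on $Y$. Put $M(W)=\mathbf C[Y,W]/{\equiv_{g,h}}$, and write $|t|$ for the class of $t$. Closure under postcomposition and pairing makes $M\colon\mathbf C\to\mathsf{Set}$ a functor preserving finite products. So the subsets of the sets $M(W)$ form an elementary and existential doctrine $S_M$ on $\mathbf C$.

For $\varphi\in Q(W)$, define
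$$\|\varphi\|=\{\,|t|\in M(W)\mid\kappa\le t^*\varphi\,\}.$$
This is well defined, by (1) and substitution of equals. The operation $\|-\|$ preserves finite meets and reindexing. The set $\|\delta\|$ contains the diagonal, and $M(\pi)$ sends $\|\psi\|$ into $\|\exists_\pi\psi\|$. Therefore
$$G(W)=\{(A,\varphi)\in S_M(W)\times Q(W)\mid A\subseteq\|\varphi\|\}$$
is closed under the componentwise operations $\top,\wedge,u^*,\delta,\exists_\pi$. So $G$ is an elementary and existential doctrine.

Define $j(A,\varphi)=(\|j\varphi\|,j\varphi)$. This is natural, idempotent and preserves finite meets. It is inflationary because $A\subseteq\|\varphi\|\subseteq\|j\varphi\|$. The closed elements of $G$ are the pairs $(\|\gamma\|,\gamma)$ with $\gamma$ closed. So the second projection $p\colon G\to Q$ is a morphism in $\mathbb{ND}$, and $\mathsf{Cl}(p)$ is invertible.

The universal property, applied to $\eta;\mathsf{Cl}(p)^{-1}$, gives $\sigma\colon Q\to G$. We have $\sigma;p=\mathrm{id}$, since this holds on generators. Write $\sigma(\varphi)=(A_\varphi,\varphi)$. Then:

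- $\varphi\mapsto A_\varphi$ is a morphism $Q\to S_M$ in $\mathbb{EED}$;
- $A_\varphi\subseteq\|\varphi\|$ for every $\varphi$;
- $A_\gamma=\|\gamma\|$ for closed $\gamma$, since $\sigma$ commutes with $j$.

Let $e=|\mathrm{id}_Y|$. Since $|g|=|h|$, we have $e\in A_{[g=h]}$. Since $\kappa\le\alpha$, we have $e\in\|\alpha\|=A_\alpha$. Hence $e\in A_\kappa$.

**(H2).** If $\kappa\le\exists_{\pi_Y}\psi$, then $e$ lies in the image of $A_\psi$ under $M(\pi_Y)$. So some $k\colon Y\to W$ has $|\langle\mathrm{id},k\rangle|\in A_\psi\subseteq\|\psi\|$. This says that $\kappa\le\langle\mathrm{id},k\rangle^*\psi$.

**(H3).** If $\kappa\le[s=t]$, then $e\in A_{[s=t]}$. So $M(s)(e)=M(t)(e)$, which says that $s\equiv_{g,h}t$. ∎

*Proof of Proposition 12.* If the counit $\varepsilon$ is invertible, then $Q$ is Herbrand by Proposition 11.

Conversely, let $Q$ be Herbrand. The base functor of $\varepsilon$ is the identity. By Proposition 9 and a triangle identity, $\varepsilon$ is an isomorphism on closed predicates. So it maps conditions onto conditions, and it is surjective by (H1) for $Q$. It remains to show that it reflects the order.

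Suppose that $\varepsilon\varphi\le\varepsilon\varphi'$. By Proposition 11, write $\varphi=\exists_u\kappa$ with $\kappa=[g=h]\wedge\alpha$, and write $\varphi'=\exists_{u'}\kappa'$. By (3), $u^*\varphi'=\exists_{\pi_1}\theta$ for a condition $\theta$. Then $\varepsilon\kappa\le\exists_{\pi_1}\varepsilon\theta$, so (H2) gives $k$ with
$$\varepsilon\kappa\le\varepsilon\big(\langle\mathrm{id},k\rangle^*\theta\big).$$
Write the condition $\langle\mathrm{id},k\rangle^*\theta$ as $[s=t]\wedge\beta$ with $\beta$ closed.

By (H3), $s\equiv_{g,h}t$, so $\kappa\le[s=t]$ by (1). Also $\varepsilon(j\kappa)=j\varepsilon\kappa\le\varepsilon\beta$. Both $j\kappa$ and $\beta$ are closed, so $\kappa\le j\kappa\le\beta$. Thus
$$\kappa\le\langle\mathrm{id},k\rangle^*\theta\le\exists_{\pi_1}\theta=u^*\varphi',$$
and $\varphi\le\varphi'$ by adjointness. ∎

## C Appendix to Section 5

*Proof of Proposition 17.*

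**Step 1.** In an inf-semilattice with an operation $\neg$, put $f=\neg\top$. We show that (¬1) and (¬2) together are equivalent to
$$d\le\neg c\iff c\wedge d\le f.\tag{4}$$
Assume the two equations. By (¬1), $c\wedge\neg c=c\wedge f$, which gives the forward implication. Suppose that $e=c\wedge d\le f$. Then $e=e\wedge f=e\wedge\neg e$, so $\neg e=\top$ by (¬2). By (¬1), $d\wedge\neg c=d\wedge\neg e=d$.

Conversely, assume (4). Then $\neg$ is antitone and $c\wedge\neg c\le f$, which gives (¬2). From $c\wedge d\wedge\neg(c\wedge d)\le f$ we get $c\wedge\neg(c\wedge d)\le\neg d$. Together with $\neg d\le\neg(c\wedge d)$, this gives (¬1).

**Step 2.** Put $Q=\mathsf{HM}(\mathbf B)$. Bending is an order isomorphism that sends $!_X;f;!_Y^\dagger$ to $!_{X\otimes Y};f$. So a quasi-peircean structure on $\mathbf B$ amounts to an element $f\in Q(I)$ such that every fibre $Q(X)$ has an operation $\neg$ satisfying (4) relative to $f_X={!_X^*}f$.

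**Step 3.** Suppose that such an $f$ is given. For $u\colon Y\to X$, Frobenius reciprocity gives
$$\psi\le u^*\neg\varphi\iff\varphi\wedge\exists_u\psi\le f_X\iff u^*\varphi\wedge\psi\le f_Y\iff\psi\le\neg u^*\varphi.$$
So $\neg$ is natural.

By (4), $\varphi\le\neg\neg\varphi$ and $\neg\neg\neg\varphi=\neg\varphi$. Hence $\varphi\wedge\chi\le f_X$ iff $\neg\neg\varphi\wedge\chi\le f_X$. Applying this twice to $\varphi\wedge\psi\wedge\neg(\varphi\wedge\psi)\le f_X$ gives $\neg\neg\varphi\wedge\neg\neg\psi\le\neg\neg(\varphi\wedge\psi)$. So $j=\neg\neg$ is a nucleus.

The predicates above $f_X$ include all values of $\neg$, and they form a pseudocomplemented semilattice. By the Glivenko–Frink theorem [9], the pseudocomplements in such a semilattice form a boolean algebra, with the same meets and with complement $\neg$. These are exactly the closed predicates. Reindexing preserves $\top$, $\wedge$ and $\neg$, so $\mathsf U(\mathbf B)$ is a boolean hyperdoctrine.

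**Step 4.** Conversely, let $j$ be a nucleus such that $\mathsf U(\mathbf B)$ is a boolean hyperdoctrine. Let $f$ be the least closed predicate on $I$. Then $f_X$ is the least closed predicate on $X$. Let $\neg\varphi$ be the complement of $j\varphi$. We have
$$\psi\le\neg\varphi\iff j\psi\wedge j\varphi\le f_X\iff\psi\wedge\varphi\le f_X.$$
So (4) holds, and $\neg\neg=j$.

Steps 3 and 4 are mutually inverse, since in both $\neg\varphi$ is the complement of $j\varphi$. For the same reason, a morphism preserves $\neg$ iff it commutes with $j$ and preserves complements of closed predicates. ∎

## D Appendix to Section 7

For a category $\mathbf D$ with finite products, let $T_{\mathbf D}$ be the boolean hyperdoctrine on $\mathbf D$ with one-element fibres. A morphism $P\to T_{\mathbf D}$ is just a finite-product-preserving functor from the base of $P$ to $\mathbf D$.

*Proof of Theorem 21.* Suppose that $\mathsf E\colon\mathbb{BHD}\to\mathbb V$ is an equivalence with an equational class.

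For $n=1,2$, let $K_n$ be the category with $n$ objects and exactly one arrow in each homset. It determines an object of $\mathbb V$ and, as $T_{K_n}$, an object of $\mathbb{BHD}$. We denote both by $K_n$. In either category, morphisms into $K_n$ are arbitrary functions on objects. In particular $K_1$ is terminal, so it is preserved by $\mathsf E$.

We claim that $K_2$ is preserved too. Choose $K$ with $\mathsf E(K)\cong K_2$. Then $K$ receives exactly two morphisms from $K_1$ and has exactly four endomorphisms.

The existence of a morphism $K_1\to K$ forces the fibre over a terminal object to be trivial, and hence all fibres. Such morphisms then correspond to terminal objects of the base, so there are exactly two of these. Every function from the objects of $K$ to these two objects defines an endomorphism. Since there are only four endomorphisms, $K$ has no other object. So $K\cong K_2$.

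Let $P=T_{\{0<1\}}$, and let $m\colon P\to K_2$ be the identity on objects. It is monic and not invertible. Precomposition with $m$ is a bijection on morphisms into $K_2$. The corresponding morphism $m'\colon\mathsf E(P)\to K_2$ of $\mathbb V$ has the same three properties. By the third, $m'$ is bijective on objects.

Put $\mathbf B=\mathsf E(P)$. Let $\mathbf B^{(2)}$ have the objects of $\mathbf B$, homsets $\mathbf B[X,Y]^2$ and componentwise operations. It belongs to $\mathbb V$. Its two projections to $\mathbf B$ have the same composite with $m'$, so they are equal. Thus each homset of $\mathbf B$ has at most one element. Each contains $\top$, so $m'$ is invertible. This is a contradiction. ∎

*Proof of Theorem 22.* Let $\mathbf C$ be the free Lawvere theory on a constant $o$ and a unary symbol $s$, and put $a_n=s^n(o)$. Let $\mathbf B=\mathsf R(T_{\mathbf C})$, and identify $\mathsf{Map}(\mathbf B)$ with $\mathbf C$. By (1), $[a_0=a_1]\le[a_0=a_n]$ in $\mathbf B$ for every $n$.

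Let $\mathbf B^\star$ and $\mathbf C^\star$ be the ultrapowers by a nonprincipal ultrafilter on $\mathbb N$. Let $a_\omega$ be the class of the sequence $(a_n)_n$. By Łoś's theorem, $\mathsf{Map}(\mathbf B^\star)=\mathbf C^\star$ and
$$[a_0=a_1]\le[a_0=a_\omega]\quad\text{in }\mathbf B^\star.\tag{5}$$

Interpret $o$ as $0$ and $s$ as the successor. Arrows of $\mathbf C$ become functions $\mathbb N^p\to\mathbb N^q$ that are 1-Lipschitz for the maximum metric. For parallel arrows, let $\rho(u,v)\in\mathbb N\cup\{\infty\}$ be their uniform distance. Composition on either side does not increase $\rho$, and pairing takes the maximum.

For parallel arrows of $\mathbf C^\star$, put $u\approx v$ if there is $k\in\mathbb N$ with $\rho(u_i,v_i)\le k$ for almost all $i$. This is a congruence compatible with pairing. So the quotient functor $\mathbf C^\star\to\mathbf D=\mathbf C^\star/{\approx}$ preserves finite products. Since $\rho(a_0,a_n)=n$, it identifies $a_0$ with $a_1$ but not with $a_\omega$.

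Suppose that $\mathbf B^\star\cong\mathsf R(P)$. Then the base of $P$ is isomorphic to $\mathbf C^\star$, and the quotient functor gives a morphism $P\to T_{\mathbf D}$. Applying $\mathsf R$ gives $H\colon\mathbf B^\star\to\mathsf R(T_{\mathbf D})$. By naturality, $Ha_0=Ha_1\ne Ha_\omega$.

But (5) now gives $[Ha_0=Ha_\omega]=\top$. This is impossible, because $\mathsf{HM}(\mathsf R(T_{\mathbf D}))$ has comprehensive diagonals.

For the last claim, first-order axiomatisable classes are closed under ultrapowers. Take $\mathsf R$ to be the supposed equivalence followed by the functor that forgets the extra structure. ∎

## E Appendix to Section 8

Definition 23 is equivalent to the following inequalities:
$$j0\le0\le jc,$$
$$c\le c\sqcup d,\qquad d\le c\sqcup d,\qquad j(c\sqcup d)\le c\sqcup d,\qquad(c\wedge je)\sqcup(d\wedge je)\le je,$$
$$(c/d);d\le jc,\qquad e\le(e;d)/d,\qquad(c'\wedge jc)/d\le c/d.$$
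They follow directly from the definition. Conversely, the first two lines express the properties of $0$ and $\sqcup$. The first inequality of the last line shows that $e\le c/d$ implies $e;d\le jc$. If $e;d\le jc$, the other two give
$$e\le(e;d)/d=((e;d)\wedge jc)/d\le c/d.$$

*Proof of Theorem 24.* By Corollary 15, it suffices to show that $j$-residuated bicategories, with the morphisms preserving their operations, form $\mathsf U^{-1}\mathbb{FOH}$.

Suppose that $\mathsf U(\mathbf B)$ is a first-order hyperdoctrine. Its finite joins give $0$ and $\sqcup$ by bending. Define, in $\mathsf U(\mathbf B)$,
$$(c/d)(x,y)=\forall z.\,\big(jd(y,z)\to jc(x,z)\big).$$
Then $e\le c/d$ iff $je(x,y)\wedge jd(y,z)\le jc(x,z)$. Since $j$ preserves meets, this holds iff $e(x,y)\wedge d(y,z)\le jc(x,z)$, that is, iff $e;d\le jc$.

Conversely, let $\mathbf B$ be $j$-residuated. The fibres of $\mathsf U(\mathbf B)$ have finite joins. Each $c/d$ is closed, because $j(c/d);d\le j((c/d);d)\le jc$.

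Taking $Y=I$ and $d={!_Z^\dagger}$ gives the right adjoint $\forall_\pi$. Taking $X=I$ and $d=\Delta_Z;(\alpha\otimes\mathrm{id}_Z)$, for a closed predicate $\alpha$, gives the implication $\alpha\to(-)$, because $(e;d)(z)=e(z)\wedge\alpha(z)$.

We check stability under reindexing in $\mathsf U(\mathbf B)$.

- Implication is preserved by Frobenius reciprocity, as in Step 3 of Appendix C.
- Regular logic gives $\pi^*\exists_u=\exists_{u\times\mathrm{id}}\pi^*$. Passing to right adjoints gives Beck-Chevalley for $\forall_\pi$.
- Each $u^*$ has the right adjoint $\beta\mapsto\forall y.\,(u(y)=x\to\beta(y))$, so it preserves finite joins.

Thus $\mathsf U(\mathbf B)$ is a first-order hyperdoctrine.

The operations on either side are determined by the order and $j$, and are defined above in terms of those on the other side. So a morphism of $\mathbb{NCB}$ preserves one family iff it preserves the other. ∎
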